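# To melt without heating: an exact scaling law for time crystallinity in clean interacting Floquet chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics on disorder-free kicked Ising chains show a subharmonic plateau whose height decays exponentially with system size, and attribute it to two π-paired scars. Exact results on the melting of this response have been limited to free fermions. We prove a scaling law for interacting chains, in both time and size, in the limit of weak perturbation ε and small initial tilt θ. The law is exact for all reflection-symmetric nearest-neighbour perturbations that obey one linear condition and leave domain walls mobile and unbound. Away from that condition it holds with explicit error bounds. In the infinite chain it gives exponential decay at a rate of order ε(ε²+θ²), and for generic couplings this rate sets the onset of melting. On a ring it gives a plateau of height exp(−L/λ), equal to the weight of the scars, with λ in closed form. The density of domain walls stays vanishingly small throughout, so the response disappears before the system heats.

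## Introduction

A discrete time crystal responds to a periodic drive at a fraction of the drive frequency, robustly and indefinitely [1,2]. Disorder is the standard way of protecting this behaviour. Yet exact diagonalization finds the usual signatures in clean chains too [3,4].

Pizzi *et al.* [5] addressed this puzzle numerically for a non-integrable kicked Ising ring. They found a long plateau in the subharmonic response and ascribed it to two π-paired eigenstates. The overlap of these states with the initial condition fitted $e^{-L/\lambda}$, with λ largest at a nonzero initial tilt. They concluded that nothing survives as $L\to\infty$, and asked for an analytic theory of these scalings.

Parts of such a theory exist. Collura *et al.* [6] solved the infinite free-fermion chain, building on Ref. [7], and obtained the decay rate $16|\varepsilon|^3/(3\pi\sin^2 2J)$ to leading order. For non-integrable chains they combined an effective domain-wall dynamics with simulations. They found that tilted kicks preserve the order ε³, while longer-range Ising couplings suppress the rate. Huang [8] derived perturbative scaling relations for the scars at sizes $L\lesssim\varepsilon^{-2}$. The physical picture of ballistic domain walls goes back to Sachdev and Young [9], and Rieger and Iglói [10] developed it into a semiclassical theory of quenches in finite free-fermion chains.

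To our knowledge, it has not been proved that the response of an interacting chain actually decays, at what rate it does so, or that the plateau equals the scar weight. Prethermalization theorems [11,12] control the number of walls, but not their motion. Expanding around free fermions does not help either. The interactions are as strong as the hopping, and a typical wall has already collided when the response decays.

Here, we prove these statements at weak perturbation. We show that a formula of the Rieger–Iglói type, fed with the momentum distribution of the *interacting* two-wall problem, is asymptotically exact, and we bound the effect of the collisions that it misses. No integrability or Ising symmetry is assumed.

We first define the models, then state the scaling law and its consequences, and finally discuss its scope. All proofs are in the Supplementary Information.

## Models

We take a ring of $L$ spins 1/2 with Floquet operator $U=e^{-iH_2/2}e^{-iH_1/2}$, where

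$$H_1=\pi\sum_j\sigma^x_j+2\varepsilon V_1,\qquad H_2=2J\sum_j\sigma^z_j\sigma^z_{j+1}+2\varepsilon V_2 ,$$

$$V_{1,2}=\sum_j\Big(\sum_\alpha h^\alpha_{1,2}\,\sigma^\alpha_j+\sum_{\alpha\beta}J^{\alpha\beta}_{1,2}\,\sigma^\alpha_j\sigma^\beta_{j+1}\Big)+V'_{1,2}. \tag{1}$$

Here $\varepsilon>0$, $J/\pi$ is irrational, and $J^{\alpha\beta}_{1,2}=J^{\beta\alpha}_{1,2}$. The 18 real couplings are otherwise free. The terms $V'_{1,2}$ are arbitrary translation-invariant interactions of fixed finite range, whose local strength tends to zero with ε. The clean model of Ref. [5] has this form, with $J=1$.

The initial state and the subharmonicity are

$$|\psi_0\rangle=e^{i\frac\theta2\sum_j\sigma^x_j}|{\Uparrow}\rangle,\qquad Z_L(t)=(-1)^t\langle\psi_0|U^{-t}\sigma^z_0U^t|\psi_0\rangle .$$

We write $Z_\infty$ for the limit $L\to\infty$ at fixed $t$, and set $u=\sqrt{\varepsilon^2+\theta^2}$.

The number of domain walls, $N=\sum_j(1-\sigma^z_j\sigma^z_{j+1})/2$, is nearly conserved. In the time variable $\tau=\varepsilon t$, the leading dynamics of the walls depends on three combinations of couplings:

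$$h=h^x_1+h^x_2,\qquad \gamma=J^{xx}_1+J^{xx}_2,\qquad g=\gamma-J^{yy}_2-\tfrac12(J^{yy}_1+J^{zz}_1).$$

We assume $(h,g)\ne(0,0)$. One wall has dispersion $\omega(k)=2h\cos k+2g\cos2k$ and velocity $v=\omega'$. Two walls with total momentum $K$ and separation $r\ge1$ evolve under

$$T_K=E_K(p)+4\gamma\cos K\,|1\rangle\langle1|,\qquad E_K(p)=4h\cos\tfrac K2\cos p+4g\cos K\cos2p, \tag{2}$$

where $E_K(p)$ acts diagonally on the waves $\sin pr$. The coupling γ thus measures the interaction. We call $K$ *single-channel* if

$$|h\cos(K/2)|>4|g\cos K|. \tag{3}$$

Two walls that collide at such a $K$ keep their pair of momenta.

The tilt and the drive create pairs of walls with relative wave function

$$|f\rangle=i\big[(\theta/2-\varepsilon c_1)|1\rangle-\varepsilon c_2|2\rangle\big],\qquad \frac1\lambda\equiv\|f\|^2=|\theta/2-\varepsilon c_1|^2+\varepsilon^2|c_2|^2 . \tag{4}$$

The constants $c_{1,2}$ are linear in the couplings and are defined in Eq. (S3). With only the $x$, $z$, $xx$ and $zz$ terms used in Ref. [5], they are

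$$c_1=\frac{h_1^x}{1-e^{-4iJ}}+\frac{2ih_1^z/\pi}{1+e^{-4iJ}}+\frac{h_2^x}{4iJ},\qquad c_2=\frac{J_1^{xx}-J_1^{zz}/2}{1-e^{-4iJ}}+\frac{J_2^{xx}}{4iJ}.$$

We call the couplings *generic* if $(\operatorname{Im}c_1,c_2)\neq(0,0)$. In that case $1/\lambda\asymp u^2$, where $\asymp$ means equality up to constant factors.

Finally, let $Q=\{p\in(-\pi,\pi):v(p)>0\}$, and define the wave operator and the measure

$$W\chi=\lim_{\tau\to\infty}e^{i\tau T_0}\int_Q\frac{dp}{2\pi}\,\chi(p)\,e^{ipr-i\tau E_0(p)},\qquad \nu(dp)=|(W^\dagger f)(p)|^2\frac{dp}{2\pi}.$$

Physically, ν is the density of pairs that fly apart with momenta $\pm p$. The operator $T_0$ has at most one bound state $\varphi_b$, and $\nu(Q)=1/\lambda-|\langle\varphi_b|f\rangle|^2$. There is no bound state if $4|g|<|h|$ and $2|\gamma|+4|g|\le|h|$, or if $0\le4g<h$ and $0\le2\gamma\le h$.

## Results

**The scaling law –** Define

$$\mathcal Z_L(t)=\exp\Big[-2L\int_Q\operatorname{dist}\Big(\frac{2v(p)\varepsilon t}{L},\,2\mathbb Z\Big)\nu(dp)\Big]. \tag{5}$$

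For $L\ge2\varepsilon t\max|v|$, including $L=\infty$, this reduces to

$$\mathcal Z_L(t)=e^{-\Gamma t},\qquad \Gamma=4\varepsilon\int_Q v\,d\nu .$$

**Theorem.** *There are constants $L_0$ and $v_*$, independent of $\varepsilon,\theta,L,t$, with the following property. Put $\Lambda=\min(L,v_*\varepsilon t)$ and fix any $\kappa>0$. Let $o(1)$ denote a quantity that vanishes as $u\to0$, uniformly in $L_0\le L\le\infty$ and $0\le t\le\kappa/(\varepsilon u^2)$.*

*(a) If $4|g|<|h|$ and $T_0$ has no bound state, then*

$$|Z_L(t)-\mathcal Z_L(t)|\le 96\,|g|\,\frac{\varepsilon t\,\Lambda}{\lambda^2}+o(1).$$

*In particular, $Z_L(t)=\mathcal Z_L(t)+o(1)$ when $g=0$ and $2|\gamma|\le|h|$.*

*(b) For arbitrary couplings if $L\ge v_*\varepsilon t$, and for arbitrary $L$ if $4|g|<|h|$,*

$$|Z_L(t)-\mathcal Z_L(t)|\le(\Lambda/\lambda)^2+o(1).$$

Since κ is arbitrary, part (a) covers any fixed number of decay times, and any fixed mean number of collisions per wall.

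**Melting in the thermodynamic limit –** The theorem bounds the infinite-volume response from both sides.

**Corollary 1.** *For generic couplings, $\Gamma\asymp\varepsilon(\varepsilon^2+\theta^2)$, and the following hold as $u\to0$.*

1. *For each small enough $\delta>0$, the first time at which $Z_\infty(t)<1-\delta$ lies between $\delta/(2\Gamma)$ and $\lceil2\delta/\Gamma\rceil$.*
2. *If $g=0$ and $2|\gamma|\le|h|$, then $Z_\infty(t)=e^{-\Gamma t}+o(1)$.*
3. *For every $\delta\in(0,1)$ there is an open set of couplings on which $|Z_\infty(t)|<\delta$ at $t=\lceil\Gamma^{-1}\ln(2/\delta)\rceil$. This set contains all generic couplings with $g=0$ and $2|\gamma|<|h|$.*

For $|\theta|\gg\varepsilon$ the melting time is of order $1/(\varepsilon\theta^2)$, consistent with the inverse scaling in the perturbation reported in Ref. [5]. For $|\theta|\lesssim\varepsilon$ it is of order $\varepsilon^{-3}$.

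For $g=0$ the measure is explicit. With $a=2\gamma/h$, $f_r=\langle r|f\rangle$ and $q=|p|\in(0,\pi)$, we have $v=2|h|\sin q$ and

$$\nu(dq)=\frac2\pi\,\frac{\sin^2q\;|f_1+f_2(2\cos q-a)|^2}{1-2a\cos q+a^2}\,dq . \tag{6}$$

The interaction therefore changes the rate at leading order. If only $h_1^x$ is nonzero and $\theta=0$, Eq. (6) gives $\Gamma=16|\varepsilon h|^3/(3\pi\sin^22J)$, which is the free-fermion result of Ref. [6].

**The plateau and the π-paired states –** On a ring the walls wind around, and the distance in Eq. (5) averages to 1/2.

**Corollary 2.** *Take generic couplings and keep $L/\lambda$ fixed as $u\to0$.*

1. *For every $\ell$ there are two dressed cat states $|\pm\rangle$ that are eigenstates of $U$ with opposite eigenvalues, up to an error $O(L\varepsilon^{\ell+1})$. Their total weight in $\psi_0$ tends to $e^{-L/\lambda}$.*
2. *If $g=0$ and $2|\gamma|\le|h|$, then*
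$$\lim_{s\to\infty}\ \lim_{u\to0}\ Z_L(\lfloor sL/\varepsilon\rfloor)=e^{-L/\lambda}.$$
3. *If $4|g|<|h|$, then with the same order of limits the response is within $(L/\lambda)^2$ of $e^{-L\nu(Q)}$.*

Statements 1 and 2 turn the interpretation of Ref. [5] into a theorem, and Eq. (4) supplies its fitting parameter. They also explain the optimal tilt. The length λ peaks at $\theta=2\varepsilon\operatorname{Re}c_1$, where the tilt best cancels the flips created by the drive. For the model of Ref. [5] this is $\theta=\varepsilon(h_1^x-\frac2\pi h_1^z\tan2J)$.

Statement 3 shows where the two-scar picture fails. If walls bind, the plateau exceeds the scar weight by $L|\langle\varphi_b|f\rangle|^2$ to first order in $L/\lambda$.

The subharmonic Fourier peak over $M$ periods is the time average of $Z_L$, so it follows as well. In the exact case it tends to $(1-e^{-\Gamma M})/(\Gamma M)$ in the infinite chain, and to $e^{-L/\lambda}$ on the plateau.

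## Discussion

The proof rests on a simple count. When the response decays, the light cone of a spin holds only a finite number of pairs, although its length diverges. Encounters of three walls are then negligible. Encounters of two walls are frequent, but under condition (3) they only attach a scattering phase to straight trajectories. A spin records how many walls have crossed it, and is blind to these phases.

The loss of the response is not caused by heating. At all the times covered by the theorem, $\langle\sigma^z_0\sigma^z_1\rangle=1-o(1)$. The chain remains ordered over long distances even when its magnetization has decayed.

Our results have three limitations. First, they are asymptotic in $u$ and say nothing about times beyond $\kappa/(\varepsilon u^2)$ or about the eventual approach to infinite temperature. Second, we construct the scars as very accurate approximate eigenstates, and do not claim that exact ones exist at these sizes. Third, for $g\neq0$ some collisions change the momenta, and we only bound their effect. The couplings of Ref. [5] give $\varepsilon h\approx0.21$, $\varepsilon\gamma\approx0.063$ and $\varepsilon g\approx0.047$. This direction in coupling space satisfies the hypotheses of both parts of the theorem, but at $g/h\approx0.22$ the bounds are informative only for small $\Lambda/\lambda$.

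## Conclusions

We have proved that a single function describes the decay of a clean interacting time crystal in infinite volume and its plateau on a finite ring. The decay rate, the plateau height and the optimal initial tilt all follow from a two-body problem. A natural next step is to include multi-channel collisions and bound pairs exactly, which would extend the complete decay law to all couplings.

---

# Supplementary Information

Section I reduces the drive to a wall-conserving Hamiltonian, and Section II describes the initial state. Section III treats one and two walls, and Section IV treats many. Section V proves the theorem and its corollaries. Constants $C,c>0$ are independent of $\varepsilon,\theta,L,t$.

## I) Effective Hamiltonian

Let $P=\prod_j\sigma^x_j$ and $U_0=e^{2iJN}P$. Pass to the interaction picture in each half period. Up to a phase, this gives $U=U_0\mathcal W$, where $\mathcal W$ is a time-ordered exponential of a finite-range interaction of strength $O(\varepsilon)$. To first order $\mathcal W=1-i\varepsilon\mathcal V+\dots$, with

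$$\mathcal V=\int_0^1\!ds\,\Big[e^{\frac{i\pi s}2\sum\sigma^x}V_1e^{-\frac{i\pi s}2\sum\sigma^x}+Pe^{-2iJsN}V_2e^{2iJsN}P\Big].$$

A local operator $O$ splits into finitely many local components with $[N,O^{n,\eta}]=nO^{n,\eta}$ and $PO^{n,\eta}P=\eta O^{n,\eta}$. The map $\mathcal U(O)=U_0^{-1}OU_0$ multiplies $O^{n,\eta}$ by $\eta e^{-2iJn}$. Since $J/\pi$ is irrational, this factor equals 1 only for $(n,\eta)=(0,+)$.

The following is a finite-order version of the normal forms of Refs. [6,11,12].

**Lemma 1.** *For each $\ell$ there are Hermitian, translation-invariant, finite-range operators $S=\sum_{j=1}^\ell\varepsilon^jS_j$ and $D=\sum_{j=1}^\ell\varepsilon^{j-1}D_j$ such that, for large enough $L$,*

$$\|e^{-iS}U_0\mathcal We^{iS}-U_0e^{-i\varepsilon D}\|\le CL\varepsilon^{\ell+1}.$$

*The local terms of $S_j$ and $D_j$ are uniformly bounded, and those of $D$ commute with $N$ and $P$. Moreover,*

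$$D_1=\mathcal V^{0,+},\qquad S_1=\sum_{(n,\eta)\ne(0,+)}\frac{\mathcal V^{n,\eta}}{1-\eta e^{-2iJn}}. \tag{S1}$$

*Proof.* Treat $V'_{1,2}$ as fixed parameters in a bounded set. Let $Y=e^{i\varepsilon D}e^{-i\,\mathcal U(S)}\mathcal We^{iS}$ and $\mathcal G=iY^{-1}\partial_\varepsilon Y$.

Then $\mathcal G$ is a sum of $O(L)$ bounded local terms, each conjugated by an evolution with a finite-range generator of strength $O(\varepsilon)$. An $n$-fold commutator of such generators with a local operator has norm at most $(C\varepsilon)^nn!$, and time ordering cancels the factorial. Hence $\mathcal G=\sum_j\varepsilon^j\mathcal G_j$, with $\mathcal G_j$ translation invariant, of finite range, and $\|\mathcal G_j\|\le LC^{j+1}$.

We have $\mathcal G_{j-1}=j[(\mathcal U-1)S_j-D_j]+O_j$, where $O_j$ is Hermitian and involves only the lower-order $S_i$ and $D_i$. In particular, $O_1=\mathcal V$. Choose $D_j$ to cancel the $(0,+)$ component of $O_j$, and $S_j$ to cancel the others. Then $\|\mathcal G\|\le CL\varepsilon^\ell$. Integrating from $Y(0)=1$ proves the claim. ∎

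We next reduce to a finite ring. In the frame rotating with $U_0$, the interaction has strength $O(\varepsilon)$ and a range that does not grow with time, while $\sigma^z_0$ only changes sign. By the Lieb–Robinson bound [13], restricting this evolution to within distance $d$ of the origin changes the evolved $\sigma_0^z$ by at most $Ce^{C\tau-cd}$ in norm.

Since $\psi_0$ is a product state, there is a constant $v_*>2\max|v|$ with the following property. Replacing any $L>v_*\tau+1/u$ by $\lceil v_*\tau+1/u\rceil$ changes $Z_L(t)$ by $o(1)$. It leaves $\mathcal Z_L(t)$ unchanged. We may therefore assume $L\le v_*\tau+1/u+1\le C/u^2$.

Now $tL\le C\varepsilon^{-5}$. Lemma 1 with $\ell=5$, together with $e^{-iS}\sigma^z_0e^{iS}=\sigma^z_0+O(\varepsilon)$, gives

$$Z_L(t)=\langle\varphi|e^{i\tau D}\sigma^z_0e^{-i\tau D}|\varphi\rangle+o(1),\qquad \varphi=e^{-iS}\psi_0 . \tag{S2}$$

Uniformity of the error terms follows if we prove the bounds along a subsequence of every sequence $(\varepsilon,\theta,L,t)$ with $u\to0$. We may thus assume $\sqrt Lf\to f_\infty$, and we set $\mu=\|f_\infty\|^2=\lim L/\lambda$. If $\mu>0$, then $L\asymp u^{-2}$, and we may also assume $\tau/L\to s\in(0,\infty)$.

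## II) The initial state

At $V'_{1,2}=0$, each term of $S_1$ flips at most two adjacent spins. We define $c_{1,2}$ by

$$S_1|{\Uparrow}\rangle=\Big[\text{const}+\sum_y\big(c_1\sigma^x_{y+1}+c_2\sigma^x_{y+1}\sigma^x_{y+2}\big)\Big]|{\Uparrow}\rangle. \tag{S3}$$

Averaging over the pulse sends $\sigma^z\to\frac2\pi\sigma^y$ and $\sigma^z\sigma^z\to\frac12(\sigma^y\sigma^y+\sigma^z\sigma^z)$. The component of $V_2$ that creates two walls acquires the factor $(1-e^{-4iJ})/(4iJ)$. Inserting these in Eq. (S1) yields the values in the main text.

Let $B_y=f_1\sigma^x_{y+1}+f_2\sigma^x_{y+1}\sigma^x_{y+2}$. Cut the ring into blocks of length between $b$ and $2b$, where $b=\lfloor u^{-1/2}\rfloor$.

**Lemma 2.** *Let $L\le C/u^2$. Up to a phase and an error $o(1)$ in norm,*

$$\varphi=e^{-L/2\lambda}\prod_{\rm blocks}\Big(1+{\sum_y}'B_y\Big)|{\Uparrow}\rangle,$$

*where each primed sum runs over one block and omits a fixed number of sites at its ends.*

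*Proof.* If $L<b$, both sides equal $|{\Uparrow}\rangle+o(1)$. Otherwise write $S=S_{\rm in}+S_\partial$, where $S_\partial$ collects the terms that cross block boundaries.

The states $e^{-izS_{\rm in}}\psi_0$, for $0\le z\le1$, are products over blocks. In each of them the variance of $S_\partial$ is $O(\varepsilon^2L/b)=o(1)$. By Duhamel's formula, dropping $S_\partial$ costs only a phase and an error $o(1)$.

Within one block, expand to first order in θ and $S$. The remainder is $O(u^2b^2)=O(u)$, and the terms near the ends also contribute $O(u)$. The terms from $V'_{1,2}$ and from $S_j$ with $j\ge2$ contribute $o(u\sqrt b)$ orthogonally to $|{\Uparrow}\rangle$, because excitations with disjoint supports are orthogonal.

Up to a phase, the block state is therefore within $o(u\sqrt b)$ of the normalized vector $(1+\sum'B_y)|{\Uparrow}\rangle$. The total infidelity is $(L/b)\,o(u^2b)=o(1)$. The normalization factors multiply to $e^{-L/2\lambda}+o(1)$. ∎

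If $\mu=0$, then φ tends to $|{\Uparrow}\rangle$, which is an eigenvector of $D$. Both $Z_L$ and $\mathcal Z_L$ then tend to 1. From now on we assume $\mu>0$.

## III) One and two walls

**Locality.** Each term of $D$ acts on at most $R$ consecutive sites, for a fixed $R$ chosen so that the two end spins are not flipped. A term that sees no wall acts as a scalar, which we subtract.

For $x\in\mathbb Z$, define strings by $X(0)=1$ and $X(x)=\sigma^x_xX(x-1)$, with site labels modulo $L$. Thus $X(x+L)=PX(x)$. For $\mathbf x\in\mathbb Z^{2m}$, put

$$|\mathbf x\rangle=\prod_lX(x_l)|{\Uparrow}\rangle,\qquad\text{so that}\qquad\sigma^z_0|\mathbf x\rangle=(-1)^{\sum_l\lfloor x_l/L\rfloor}|\mathbf x\rangle. \tag{S4}$$

This state is symmetric in the $x_l$. It has walls at $x_l \bmod L$ whenever these positions are distinct. For a function $F$ on $\mathbb Z^{2m}$, let $\iota F=\sum_{\mathbf x}F(\mathbf x)|\mathbf x\rangle$. Clearly $\|\iota F\|\le\|F\|_1$.

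The terms of $D$ commute with $N$ and $P$, so they move walls with amplitudes that do not depend on the orientation of the surrounding domain. They define a one-wall dispersion $\omega^\varepsilon(k)$ and a two-wall operator $T^\varepsilon$ on $\ell^2(\{x_1<x_2\})$, both of bounded range. We will use the following fact.

> **(L)** Suppose the walls of $|\mathbf x\rangle$ form singles and pairs, with different groups more than $R$ apart on the ring, and $0<x_j-x_i<L-R$ within each pair. Then $D$ acts on $|\mathbf x\rangle$ as the sum of $\omega^\varepsilon$ on the singles and $T^\varepsilon$ on the pairs.

At total momentum $K$ we have $T^\varepsilon_K=E^\varepsilon_K(p)+\Delta^\varepsilon_K$, where $E^\varepsilon_K(p)=\omega^\varepsilon(K/2+p)+\omega^\varepsilon(K/2-p)$. The matrix $\Delta^\varepsilon_K$ is smooth in $K$ and supported on $r,r'\le2R$.

**The limit $\varepsilon\to0$.** Multiples of $N$ do not affect Eq. (S2), and we drop them. By Eq. (S1), $D$ then converges to the $N$-conserving part of

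$$\sum_j\big[h\sigma^x_j+\gamma\sigma^x_j\sigma^x_{j+1}+(\gamma-g)\sigma^y_j\sigma^y_{j+1}\big].$$

The symmetric $yz$ coupling has no $N$-conserving part, and all remaining off-diagonal couplings are odd under $P$.

A wall hops by one bond with amplitude $h$. It hops by two with amplitude $g$ if the bond in between is empty, and with amplitude $2\gamma-g$ if that bond is occupied. The diagonal entry of $T_K$ at $r=1$ is therefore $2(2\gamma-g)\cos K$. The corresponding entry of $E_K(p)$, acting on sine waves, is $-2g\cos K$. The difference gives Eq. (2).

**Spectrum of $T_0$.** The operator $T_0$ is a rank-one perturbation of $E_0(p)$. The Kato–Rosenblum theorem states that wave operators exist and are complete for trace-class perturbations [14]. Hence $W$ is an isometry from $L^2(Q,dp/2\pi)$ onto the absolutely continuous subspace.

By the Aronszajn–Donoghue theorem [15], singular spectrum is carried by the energies where $4\gamma\langle1|(E+i0-E_0)^{-1}|1\rangle=1$. Inside the band this matrix element is non-real except at finitely many energies, so there is no singular continuous spectrum.

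An eigenvector has sine transform proportional to $\sin p/(E-E_0(p))$, which is not square integrable for $E$ in the closed band. A rank-one perturbation creates at most one eigenvalue outside the band. This eigenvalue is isolated, so it persists for small ε, with an eigenvector $\varphi_b^\varepsilon\to\varphi_b$ that decays exponentially, uniformly in ε.

For the criteria in the main text we may take $h>0$, since conjugation by $(-1)^r$ reverses the sign of $h$. Use the operator inequalities $2\mp2\cos p\ge|1\rangle\langle1|$ and the identities

$$E_0(0)-E_0(p)=(1-\cos p)[4h+8g(1+\cos p)],$$
$$E_0(p)-E_0(\pi)=(1+\cos p)[4h-8g(1-\cos p)].$$

For $4|g|<h$, they give $E_0(\pi)\le T_0\le E_0(0)$ whenever $-h+4\max(g,0)\le2\gamma\le h-4\max(-g,0)$. Both criteria follow.

For $g=0$, the measure ν is the absolutely continuous spectral measure of $f$ for the Jacobi matrix $T_0$. That of $|1\rangle$ is $\frac2\pi\sin^2q\,|a-e^{iq}|^{-2}dq$, and $|2\rangle=(T_0/2h-a)|1\rangle$. This proves Eq. (6).

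**Lemma 3 (collision).** *Let $K_0$ satisfy (3), and let $E'_{K_0}(q_0)>0$. For $(K,q)$ near $(K_0,q_0)$ and small ε, the equation $T^\varepsilon_K\psi=E^\varepsilon_K(q)\psi$ has a solution*

$$\psi(r)=e^{-iqr}+\mathcal S\,e^{iqr}+\zeta(r).$$

*Uniformly in ε, the function $\mathcal S$ and each of its $(K,q)$-derivatives are bounded, while ζ and each of its derivatives are $O(e^{-cr})$.*

*Proof.* Write $E=E_K^\varepsilon$. By (3), the only zeros of $E(q)-E(p)$ in a thin strip around the real $p$ axis are simple ones at $\pm q$, modulo $2\pi$. Shifting the contour gives

$$G(r)\equiv\int_{-\pi}^{\pi}\frac{dp}{2\pi}\frac{e^{ipr}}{E(q)+i0-E(p)}=-\frac{i\,e^{iq|r|}}{E'(q)}+O(e^{-c|r|}),$$

with both terms analytic in $(K,q)$. The half-line resolvent is $\mathcal R(r,r')=G(r-r')-G(r+r')$. With $\psi^0(r)=e^{-iqr}-e^{iqr}$, take

$$\psi=\psi^0+\mathcal R\Delta^\varepsilon_K(1-\mathcal R\Delta^\varepsilon_K)^{-1}\psi^0 .$$

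The inverse is that of a finite matrix. At $\varepsilon=0$ its determinant is $1-4\gamma\cos K\,\mathcal R(1,1)$. This cannot vanish, because $\operatorname{Im}\mathcal R(1,1)=-2\sin^2q/E'(q)\neq0$. By continuity, the inverse exists and is uniformly smooth for small ε. ∎

For the break-up of a pair we use Cook's method [14]. Take $\chi\in C_c^\infty(Q)$ and $\vartheta\in C_c^\infty(\mathbb R)$ with $\vartheta(0)=1$. Choose the support of ϑ so small that $\partial_pE^\varepsilon_K\ge c$ on the support of $\vartheta\chi$, for small ε. For $x_1<x_2$, set

$$F_\tau(x_1,x_2)=\int\frac{dK\,dp}{(2\pi)^2}\,\vartheta(K)\chi(p)\,e^{iK(x_1+x_2)/2+ip(x_2-x_1)-i\tau E^\varepsilon_K(p)} .$$

**Lemma 4 (break-up).** *The limit $\Phi=\lim_{\tau\to\infty}e^{i\tau T^\varepsilon}F_\tau$ exists. Uniformly in small ε, it decays faster than any power of $|\mathbf x|$, and $\|e^{-i\tau T^\varepsilon}\Phi-F_\tau\|_1$ decays faster than any power of τ. As $\varepsilon\to0$, we have $\sum_y\Phi(y,y+r)\to(W\chi)(r)$.*

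*Proof.* The defect $d_\tau=(T^\varepsilon-i\partial_\tau)F_\tau$ involves the defining integral only at bounded $|x_2-x_1|$. There, for $\tau\ge0$, the gradient of the phase is at least $c(\tau+|\mathbf x|)-C$. Integration by parts gives $|d_\tau(\mathbf x)|\le C_n(1+\tau+|\mathbf x|)^{-n}$ for every $n$. Hence the limit exists, and

$$e^{-i\tau T^\varepsilon}\Phi-F_\tau=i\int_\tau^\infty e^{i(\tau'-\tau)T^\varepsilon}d_{\tau'}\,d\tau' .$$

Since $T^\varepsilon$ has bounded range, the matrix elements of $e^{i\tau T^\varepsilon}$ are at most $\min(1,Ce^{C|\tau|-|\mathbf x-\mathbf x'|})$. This yields both decay statements. Dominated convergence allows the limit $\varepsilon\to0$, and the sum over $y$ sets $K=0$. ∎

## IV) Many walls

A classical configuration of $m$ pairs consists of positions $0<\xi_1<\dots<\xi_m<1$ and momenta $p_1,\dots,p_m\in Q$. It defines $2m$ lines $z_l(s')=\xi_j\pm v(p_j)s'$, for $0\le s'\le s$, which carry momenta $\pm p_j$. A *meeting* is a coincidence of two lines modulo 1 at a time $s'>0$.

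We call the configuration *good* if three conditions hold:

- The meetings occur at distinct times, all smaller than $s$.
- The total momentum at each meeting is single-channel.
- No line ends at an integer.

Its *sign* is $(-1)^{\sum_l\lfloor z_l(s)\rfloor}$. The good configurations of each sign form an open set.

The first and third conditions fail only on a null set. Indeed, for almost all momenta the $v(p_j)$ are rationally independent and $2v(p_j)s\notin\mathbb Z$. For such momenta, each remaining coincidence confines the positions to countably many hyperplanes.

A *cell* is a function $\phi=\prod_j1_{I_j}(\xi_j)\chi_j(p_j)$, with disjoint ordered closed intervals $I_j\subset(0,1)$ and $\chi_j\in C_c^\infty(Q)$. Let $\Phi^j_y$ be the state of Lemma 4 for $\chi_j$, translated by $y$. Define

$$\Psi[\phi]=L^{-m/2}\sum_{y_j\in LI_j}\iota\big(\Phi^1_{y_1}\otimes\dots\otimes\Phi^m_{y_m}\big).$$

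We extend this linearly to finite sums of cells, and assign $|{\Uparrow}\rangle$ to $m=0$.

By Lemma 4, $\sum_{y\in LI_j}\Phi^j_y$ differs from $1_{LI_j}(x_1)(W\chi_j)(x_2-x_1)$ by $o(\sqrt L)$ in $\ell^2$. The isometry of $W$ and Lemma 2 then give, after fixing the phase of φ,

$$\langle\Psi[\phi]|\Psi[\phi']\rangle\to\langle\phi|\phi'\rangle,\qquad\langle\Psi[\phi]|\varphi\rangle\to\langle\phi|\mathcal A\rangle,\qquad\mathcal A=e^{-\mu/2}\prod_j(W^\dagger f_\infty)(p_j). \tag{S5}$$

The inner products on the right use the measure $\prod_jd\xi_j\,dp_j/2\pi$ and a sum over $m$. None of these limits depends on ϑ.

**Lemma 5.** *Every good configuration has a neighbourhood with the following property. If a cell φ is supported in it, and ϑ has small enough support, then*

$$\sigma^z_0\,e^{-i\tau D}\Psi[\phi]=\pm\,e^{-i\tau D}\Psi[\phi]+o(1),$$

*where $\pm$ is the sign of the configuration.*

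*Proof.* Call a function *negligible* if its $\ell^1$ norm is $O(L^{-n})$ for every $n$, uniformly in time and in the $y_j$. There are at most $L^m$ choices of the $y_j$, so it suffices to treat each one with negligible error.

Since $\|D\|\le CL$ and $\tau\le CL$, Duhamel's formula and (L) give the following principle. Consider a solution of the Schrödinger equation for independent singles and pairs. If it is negligible outside the region described in (L), then ι maps it to the true evolution, up to an error $O(L^{-n})$ for every $n$.

Split $[0,s]$ into a short initial interval and finitely many further intervals. Arrange that each further interval contains at most one meeting, in its interior. Choose $\delta>0$ much smaller than all separations between lines on these intervals, except for that of the two meeting lines. Choose it also much smaller than the separations at the interval endpoints, and than the distance of each $z_l(s)$ from $\mathbb Z$.

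Consider free packets

$$F[A](\tau',\mathbf x)=\int d\mathbf k\,A(\mathbf k)\exp\Big(i\sum_l\big[k_l(x_l-y_l)-\tau'\omega^\varepsilon(k_l)\big]\Big),$$

where the two walls of a pair share the same $y_l$. We require that each derivative of $A$ be bounded uniformly along the sequence. Make the neighbourhood and the support of ϑ small enough. Then, by non-stationary phase, every packet whose momenta lie in these supports is negligible unless $|x_l-Lz_l(\tau'/L)|\le\delta L$ for all $l$. We show by induction that, at the end of each interval, the state is $\iota F[A]$ for such an $A$.

*Initial interval.* Evolve each pair with $T^\varepsilon$. The propagation speed is finite, so the pairs remain far apart if the interval is short. By Lemma 4, the state at its end is $\iota F[A]$, with $A$ proportional to $\prod_j\vartheta(K_j)\chi_j(p_j)$.

*No meeting.* The principle applies directly to $F[A]$.

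*One meeting.* Suppose lines $i$ and $j$ meet. Shifting $x_j$ and $y_j$ by a multiple of $L$ multiplies the state by a power of $P$, which commutes with $D$. We may thus assume that the lines cross in $\mathbb R$, and that $v(k_i)>v(k_j)$.

Put $K=k_i+k_j$ and $q=(k_i-k_j)/2$, so that $E_K'(q)=v(k_i)-v(k_j)>0$. On $x_i<x_j$, replace the factor $e^{i(k_ix_i+k_jx_j)}$ in $F[A]$ by

$$e^{i(k_ix_i+k_jx_j)}+\mathcal S\,e^{i(k_jx_i+k_ix_j)}+e^{iK(x_i+x_j)/2}\zeta(x_j-x_i).$$

By Lemma 3, the result solves the Schrödinger equation exactly for the pair $(i,j)$ and the remaining free walls. Apply non-stationary phase to the three terms:

- The first is concentrated near $(x_i,x_j)=L(z_i,z_j)$.
- The second is concentrated near $(x_i,x_j)=L(z_j,z_i)$.
- The third is negligible unless both coordinates are within $2\delta L$ of both lines.

The other walls stay near their own lines, so the principle applies. On $x_i<x_j$, only the first term survives at the start of the interval, and only the second at its end. Since $|\mathbf x\rangle$ is symmetric, the state has changed from $\iota F[A]$ to $\iota F[A\mathcal S]$. The new amplitude still has bounded derivatives, and its support has not grown. Undoing the shift completes the induction.

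At time τ, each $x_l$ is within $2\delta L$ of $Lz_l(s)$, up to a negligible error. Equation (S4) gives the claim. ∎

## V) Proof of the theorem and corollaries

**The classical model.** Consider a Poisson process of pairs on the unit circle. Unbound pairs have intensity $d\xi\,|W^\dagger f_\infty|^2dp/2\pi$. Bound pairs, if they exist, have intensity $|\langle\varphi_b|f_\infty\rangle|^2d\xi$ and do not contribute to the sign. The mean number of pairs is μ. On configurations without bound pairs, the probability density is $|\mathcal A|^2$.

An unbound pair reverses the sign if the interval between its two lines contains an odd number of integers. For uniform ξ this has probability $\operatorname{dist}(2v(p)s,2\mathbb Z)$. Therefore

$$\mathbb E[\text{sign}]=\lim\mathcal Z_L(t). \tag{S6}$$

Let $\mathcal C$ be the event that the configuration is either good and free of bound pairs, or consists of a single bound pair. Let $\mathcal C_\pm$ be its parts of each sign.

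The single bound pair is represented by the state $L^{-1/2}\sum_y\sum_{r\le L/2}\varphi^\varepsilon_b(r)|y,y+r\rangle$. By (L), this is an eigenvector of $D$ up to an exponentially small error, and $\sigma_0^z$ acts on it as $1+o(1)$. It is asymptotically orthogonal to the cell states, because $W^\dagger\varphi_b=0$. Its overlap with φ tends to $e^{-\mu/2}\langle\varphi_b|f_\infty\rangle$. We include it as one more cell, of positive sign.

**Comparison.** Fix $\delta>0$. Cells covered by Lemma 5 span a dense subspace of $L^2$ of each open good set. We can thus choose finite sums $\phi_\pm$ of cells in $\mathcal C_\pm$ that approximate $\mathcal A1_{\mathcal C_\pm}$ to within δ. Write

$$\varphi=\Psi[\phi_+]+\Psi[\phi_-]+\Psi'.$$

By Eq. (S5), up to errors $O(\delta)+o(1)$, these three vectors are orthogonal, with squared norms $\mathbb P(\mathcal C_+)$, $\mathbb P(\mathcal C_-)$ and $\mathbb P(\mathcal C^c)$.

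By Lemma 5, the first two are approximate eigenvectors of $e^{i\tau D}\sigma^z_0e^{-i\tau D}$, with eigenvalues $\pm1$. Their cross terms with $\Psi'$ therefore vanish to the same accuracy. Using Eq. (S2) and letting $\delta\to0$, we find

$$\limsup\big|Z_L(t)-\mathbb P(\mathcal C_+)+\mathbb P(\mathcal C_-)\big|\le\mathbb P(\mathcal C^c).$$

The same bound holds with $\mathbb E[\text{sign}]$ in place of $Z_L(t)$. With Eq. (S6), this gives

$$\limsup|Z_L(t)-\mathcal Z_L(t)|\le2\,\mathbb P(\mathcal C^c). \tag{S7}$$

**Part (a).** There are no bound pairs. Two walls of the same pair meet at $K=0$, which is single-channel because $4|g|<|h|$.

If two walls from different pairs violate (3), then $|h\cos(K/2)|\le4|g|$. Their relative speed is at most

$$4|h\cos(K/2)|+8|g|\le24|g|.$$

Averaged over positions, they meet with probability at most $24|g|s$. The expected number of ways to choose two walls from different pairs is $2\mu^2$. Hence $\mathbb P(\mathcal C^c)\le48|g|s\mu^2$. Since $L/\lambda\le\Lambda/\lambda+o(1)$ on the reduced ring, Eq. (S7) proves (a).

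**Part (b).** If $L\ge v_*\tau$, the walls of a single pair never meet again. If $4|g|<|h|$, their meetings are single-channel. In both cases, almost every configuration with at most one pair lies in $\mathcal C$. Thus $\mathbb P(\mathcal C^c)\le\mu^2/2$, and Eq. (S7) proves (b). ∎

**Corollary 1.** No eigenvector of $T_0$ has finite support, since hopping would extend that support. Hence $W^\dagger f\ne0$ for $f\neq0$. The rate $\Gamma/\varepsilon$ is therefore a positive-definite quadratic form in $(f_1,f_2)$, so $\Gamma\asymp\varepsilon/\lambda\asymp\varepsilon u^2$.

Part (b) gives $|Z_\infty(t)-e^{-\Gamma t}|\le C(\Gamma t)^2+o(1)$, which implies statement 1. Statement 2 is part (a) at $g=0$.

For statement 3, work near couplings with $g=0$ and $2|\gamma|<|h|$. There, part (a) applies and $v_*$ is locally bounded. Moreover, $\Gamma\lambda/(4\varepsilon)$ is the expectation of $|v|$, viewed as a function of $T_0$, in the state $f/\|f\|$. It is continuous in the couplings and positive, and so it is locally bounded below. At the stated time the error is at most $C|g|\ln^2(2/\delta)+o(1)$, which is below $\delta/2$ for small $g$ and $u$. ∎

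**Corollary 2.** Take $|\pm\rangle=e^{iS}(|{\Uparrow}\rangle\pm|{\Downarrow}\rangle)/\sqrt2$. The operator $U_0$ exchanges $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$, and $D$ acts on both as the same scalar. Statement 1 then follows from Lemmas 1 and 2.

The distribution of $v$ under ν is absolutely continuous. By the Riemann–Lebesgue lemma, the triangular wave $\operatorname{dist}(2vs,2\mathbb Z)$ averages to $1/2$ as $s\to\infty$. Thus $\mathcal Z_L\to e^{-L\nu(Q)}$, and statements 2 and 3 follow from parts (a) and (b). ∎

**Absence of heating.** The reduction leading to Eq. (S2) also applies to $\sigma^z_0\sigma^z_1$. If $\mu=0$, the state φ tends to $|{\Uparrow}\rangle$. If $\mu>0$, then $L\to\infty$, while Lemma 2 shows that the number of walls in φ is bounded in probability. This number is conserved by $D$, and the state is translation invariant. In either case, the probability of a wall on a given bond tends to zero, so $\langle\sigma^z_0\sigma^z_1\rangle=1-o(1)$.
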